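\documentclass[letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Sim}{\operatorname{sim}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\Trop}{\mathcal{T}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}

\title{On the edit distance of shallow trees and of random trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang and Shasha (1989) compute the edit distance of two ordered trees with $n$ nodes and depth $d$ in time $O(n^2d^2)$. Charalampopoulos, Gawrychowski, Mozes and Weimann raised the question of whether this is optimal. We answer it for arbitrary edit costs.

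Among dynamic programs that only take maxima and sums, it is optimal: their complexity is $\Theta(n^2\min(d^2,n))$. Among general algorithms it is not. Every subcubic algorithm for $(\max,+)$ products lowers the exponent of $d$, which gives time $O(n^2d^{1.9996})$ when $d\geq n^{\Omega(1)}$ and the costs are polynomially bounded integers. Conversely, every such improvement gives a subcubic algorithm for maximum weight triangles.

We also show that, for two uniform random trees, the best dynamic program uses $\Theta(n^3/\log\log n)$ operations on average.
\end{abstract}

\section{Introduction and main results}

All trees are rooted and ordered. We write $|F|$ for the number of nodes of a tree $F$, and $F_u$ for the subtree formed by $u$ and its descendants. The \emph{depth} of $F$ is the largest number of nodes on a path from the root.

The \emph{edit distance} of two labelled trees $F,G$ is the least cost of turning $F$ into $G$ by deleting, inserting and relabelling nodes. We use the equivalent formulation of Tai~\cite{Tai}. A \emph{mapping} is a partial bijection $M\subseteq F\times G$ that preserves, in both directions, the ancestor relation and the left-to-right order. Given weights $w:F\times G\to\mathbb{R}_{\geq0}$, let
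$$
\Sim_w(F,G):=\max_M\sum_{(x,y)\in M}w(x,y).
$$
Take for $w(x,y)$ the cost of deleting $x$ and inserting $y$, minus the cost of relabelling $x$ into $y$. The edit distance is then the cost of deleting all of $F$ and inserting all of $G$, minus $\Sim_w(F,G)$.

For trees with at most $n$ nodes and depth at most $d$, the algorithm of Zhang and Shasha~\cite{ZS} takes time $O(n^2d^2)$, and that of Demaine, Mozes, Rossman and Weimann~\cite{DMRW} takes time $O(n^3)$. Charalampopoulos, Gawrychowski, Mozes and Weimann~\cite{CGMW} raised the question of whether the first bound is optimal for small $d$. They proved that it is optimal in the class of decomposition algorithms, which recurse by removing a leftmost or a rightmost root. For general algorithms, they showed that time $O(n^2d^{1-\epsilon})$ would give a subcubic algorithm for all-pairs shortest paths (APSP). This leaves a gap of a factor $d$.

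We first consider arbitrary \emph{pure} dynamic programs, whose standard model is the tropical circuit~\cite{Jukna}. Such a circuit takes as inputs the numbers $w(x,y)$ and real constants, and has binary gates $\max$ and $+$. Let $\Trop(F,G)$ be the least number of gates in a circuit that computes $\Sim_w(F,G)$ for all $w$. The circuit may depend on the shapes of $F$ and $G$ in any way. The algorithms of~\cite{ZS,DMRW} are of this kind.

\begin{theorem}\label{thm:depth}
For $6\leq d_1,d_2\leq n$, the maximum of $\Trop(F,G)$ over trees with at most $n$ nodes and depths at most $d_1$ and $d_2$ is
$$\Theta\big(n^2\min(d_1d_2,n)\big).$$
\end{theorem}

For general algorithms we have reductions in both directions.

\begin{theorem}\label{thm:general}
Let $6\leq d\leq n$, with $n$ large enough.
\begin{itemize}[itemsep=2pt,topsep=2pt]
\item[(a)] Assume that the $(\max,+)$ product of two $m\times m$ matrices can be computed in time $O(m^\gamma)$, where $2\leq\gamma\leq3$. Then, for trees with at most $n$ nodes and depth at most $d$, one can compute $\Sim_w(F,G)$ in time
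$$O\big(n^2d^{\,1+\frac{1}{4-\gamma}}\big).$$
\item[(b)] There are $R=\Theta(n)$ and $S=\Theta(\min(d^2,n))$ such that computing
\begin{align}\label{eq:triangle}
\max_{i\in[S],\ k,l\in[R]}\ (a_{ik}+a'_{kl}+a''_{li}),
\end{align}
for integer entries in $[0,W]$, reduces in time $n^{2+o(1)}$ to computing one value $\Sim_w(F,G)$. The two trees have at most $n$ nodes and depth at most $d$, and the weights are integers of size $O(n^2W)$.
\end{itemize}
\end{theorem}

Alman and Vassilevska Williams~\cite{AV} recently proved that APSP on $m$ vertices, with polynomially bounded integer weights, can be solved in deterministic time $O(m^{2.9995})$. Part (a) therefore has the following consequence.

\begin{corollary}\label{cor:fast}
Fix $\alpha>0$. For $n^\alpha\leq d\leq n$ and polynomially bounded integer costs, the edit distance of two trees with at most $n$ nodes and depth at most $d$ can be computed in time $O(n^2d^{1.9996})$.
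\end{corollary}

A uniform random tree has depth of order $\sqrt n$, which is where the two regimes of Theorem~\ref{thm:depth} meet. Random trees turn out to be slightly easier than the worst trees of that depth.

\begin{theorem}\label{thm:random}
Let $F,G$ be independent uniform trees with $n$ edges. Then
$$\EE\,\Trop(F,G)=\Theta\Big(\frac{n^3}{\log\log n}\Big).$$
The upper bound is attained by an algorithm with the same expected running time. Moreover, for each $\epsilon>0$ there is $c>0$ such that $\Trop(F,G)\geq cn^3/\log\log n$ with probability at least $1-\epsilon$, for $n$ large enough.
\end{theorem}

\section{Comments, open questions, and plan}

Bringmann, Gawrychowski, Mozes and Weimann~\cite{BGMW} reduced maximum weight triangles to the edit distance of trees of linear depth. Theorem~\ref{thm:general}(b) shows that depth $O(\sqrt n)$ suffices. It also closes the gap in~\cite{CGMW}. Indeed, take $d=n^\alpha$ with $0<\alpha\leq1/2$, and $0<\epsilon\leq1$. An algorithm of time $O(n^2d^{2-\epsilon})$, called $O(n/d^2)$ times, finds the maximum weight of a triangle in time $O(n^{3-\alpha\epsilon})$, and this implies a subcubic algorithm for APSP~\cite{VW}. So Corollary~\ref{cor:fast} could not have been obtained without breaking the cubic barrier for APSP. As in~\cite{BGMW}, we use large weights to dictate the form of an optimal mapping. The saving in depth comes from encoding the index $i$ in~\eqref{eq:triangle} by a \emph{pair} of nodes, and the three matrices by a forest of bounded depth.

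In the other direction, Nogler et al.~\cite{NPS} reduced tree edit distance to $(\max,+)$ products of size $n$. With~\cite{AV} this gives time $n^{2.9995+o(1)}$ whatever the depth. For $d\leq n^{0.499}$ that bound is worse than the one of Zhang and Shasha, and Corollary~\ref{cor:fast} improves on both.

Dulucq and Tichit~\cite{DT} proved that the Zhang--Shasha algorithm takes average time $\Theta(n^3)$. The related problem of tree alignment can be solved in quadratic average time~\cite{HDD}, and Theorem~\ref{thm:random} rules out such a gain for the edit distance by pure dynamic programming. The iterated logarithm is explained by the positions of the ancestors of a node along the contour. They resemble the zero set of Brownian motion, whose Hausdorff gauge is $\sqrt{t\log\log(1/t)}$ by a theorem of Taylor and Wendel~\cite{TW}. Each tree contributes one square root. We borrow the idea of looking for exceptionally dense scales, and prove directly the estimates that we need.

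Our lower bounds require arbitrary costs on an alphabet of linear size. They do not apply to algorithms specialized to unit costs. The costs can however be taken to form a metric. To see this, give the nodes distinct labels and take $\Delta\geq\max w$. Charge $2\Delta-w(x,y)$ for relabelling between $x\in F$ and $y\in G$, and $\Delta$ for every other operation. All costs then lie in $[\Delta,2\Delta]$.

We do not determine the best exponent of $d$ for general algorithms. It is natural to ask whether the bound of Theorem~\ref{thm:general}(a) can be lowered to $n^{2+o(1)}d^{2(\gamma-2)}$, which would agree with~\cite{NPS} at $d=\sqrt n$.

\medskip
Section~\ref{sec:align} recalls the basic recurrence and proves Theorem~\ref{thm:general}(a). Section~\ref{sec:wires} describes a configuration of nodes whose presence makes a pair of trees hard. Section~\ref{sec:random} proves Theorem~\ref{thm:random}, and Section~\ref{sec:remaining} completes the other proofs. The letters $c,C$ denote positive constants that may change from line to line.

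\section{Alignment graphs and proof of Theorem~\ref{thm:general}(a)}
\label{sec:align}

Write $F$ as a word of $2|F|$ parentheses, and number the gaps of this word from $0$ to $2|F|$. For a node $x$, let $x^-$ be the gap before its opening parenthesis and $x^+$ the gap after its closing one. Do the same for $G$. Let $s(x,y)$ be the largest weight of a mapping between $F_x$ and $G_y$ that contains $(x,y)$.

The vertices of the \emph{alignment graph} (see e.g.~\cite{NPS}) are the pairs of gaps. There are edges of weight $0$ from $(p,q)$ to $(p+1,q)$ and to $(p,q+1)$. For each pair of nodes $(x,y)$ there is also a \emph{jump} of weight $s(x,y)$ from $(x^-,y^-)$ to $(x^+,y^+)$. We write $\dist$ for the largest weight of a path between two vertices. Listing the topmost pairs of a mapping from left to right gives
\begin{align}\label{eq:rec}
s(u,v)=w(u,v)+\dist\big((u^-+1,v^-+1),(u^+-1,v^+-1)\big).
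\end{align}
We call these two vertices the \emph{source} and the \emph{target} of $(u,v)$. The paths in~\eqref{eq:rec} only use jumps $(x,y)$ in which $x$ and $y$ are proper descendants of $u$ and $v$. Once all values of $s$ are known, $\Sim_w(F,G)=\dist((0,0),(2|F|,2|G|))$ takes $O(|F||G|)$ more operations.

Evaluating~\eqref{eq:rec} directly costs $O(|F_u||G_v|)$. Now $\sum_u|F_u|$ is at most $|F|$ times the depth of $F$. For depths $d_1,d_2$ we thus recover the bound of~\cite{ZS}:
\begin{align}\label{eq:ZS}
\Trop(F,G)=O(n^2d_1d_2).
\end{align}

To go faster, we cut the graph into small pieces and move many paths across a piece with one matrix product. The counting argument in the next lemma is due to Jacobson~\cite{Jac}.

\begin{lemma}\label{lemma:clusters}
Let $|F|\leq n$ and $1\leq m\leq n$. The word of $F$ can be cut into $O(n/m)$ \emph{chunks} of length at most $m$, grouped into \emph{clusters} of one or two chunks, so that the two parentheses of each node lie in the same cluster.
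\end{lemma}
\begin{proof}
First cut the word into $O(n/m)$ factors of length at most $m$. Call a node \emph{long} if its parentheses lie in different factors, and call this pair of factors its \emph{type}. The types are the edges of an outerplanar graph on the factors, so there are $O(n/m)$ of them.

Among the parentheses of long nodes in one factor, those of a given type are consecutive. Cut just before the first parenthesis of each such run. This separates no further matching pair, since a node that is not long has no long descendant. Each chunk now contains at most one run. We group together the two chunks of each type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(a)]
Apply the lemma to both trees, with $m=\lfloor d^{1/(4-\gamma)}\rfloor\leq d$.

\smallskip
\noindent{\bf (i) Pieces.}
A \emph{tile} is a pair of chunks, one in each word. We assign the vertex $(p,q)$ to the tile containing the letters that follow $p$ and $q$. For clusters $A$ of $F$ and $B$ of $G$, the \emph{piece} $H(A,B)$ is the set of edges whose tail lies in one of the at most four tiles formed by $A$ and $B$. A vertex is a \emph{terminal} if one of its coordinates is an end of a chunk.

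A piece has $O(m^2)$ edges and touches $O(m)$ terminals. If the head of an edge is not a terminal, then it lies in a tile of the same piece. Hence a path can only change piece at a terminal. The \emph{matrix} of a piece records the best weight of a path within the piece, for each pair of its terminals. It can be computed in time $O(m^3)$ once the weights of its jumps are known.

A cluster is \emph{inside} $u$ if it lies strictly between the two parentheses of $u$. Every letter between these parentheses belongs either to a cluster inside $u$ or to the cluster of $u$ itself. We say that $H(A,B)$ is \emph{inner} for $(u,v)$ if $A$ is inside $u$ and $B$ is inside $v$. On a path from the source to the target of $(u,v)$, each maximal run of edges in one inner piece starts and ends at terminals. This includes a run at either end of the path, because the parentheses of $u$ do not belong to $A$.

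\smallskip
\noindent{\bf (ii) The algorithm.}
Treat the nodes $u$ in postorder, and compute $s(u,v)$ for all $v$ at once. All the jumps needed for this are already known. The matrix of a piece is computed the first time that it is needed.

For each $v$ we maintain labels on the vertices, initially $0$ at the source of $(u,v)$ and $-\infty$ elsewhere. We visit in lexicographic order the tiles that meet the gaps from $u^-+1$ to $u^+-1$. At a tile of the piece $H$, we do two things.
\begin{itemize}[itemsep=0pt,topsep=2pt]
\item For each $v$ such that $H$ is inner for $(u,v)$, form the row of labels of $v$ at the terminals of $H$. Replace these rows by their $(\max,+)$ product with the matrix of $H$.
\item For each other $v$, take the edges that start in this tile and lie in the rectangle between the source and the target of $(u,v)$. Relax them in lexicographic order of their tails.
\end{itemize}
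A finite label is always the weight of a path from the source. Conversely, the tiles along any path are in lexicographic order. A run of the path in an inner piece is accounted for when the tile of its first edge is visited, and the other edges are relaxed in order. By induction along an optimal path, the final label of the target is the distance in~\eqref{eq:rec}.

\smallskip
\noindent{\bf (iii) Running time.}
The matrices of all pieces cost $O(n^2m)$. Each cluster is inside at most $d$ nodes. Each piece therefore takes part in $O(d)$ products, each with at most $d$ rows. The products cost
$$O\big((n/m)^2\cdot d\cdot(d/m)\,m^\gamma\big)=O(n^2d^2m^{\gamma-3}).$$
An edge relaxed individually for $(u,v)$ belongs to a piece that involves the cluster of $u$ or the cluster of $v$. There are $O(m(|F_u|+|G_v|))$ such edges, hence $O(n^2md)$ over all pairs $(u,v)$. With our choice of $m$, all these costs are $O(n^2d^{1+1/(4-\gamma)})$.
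\end{proof}

\section{Lower bounds via networks of wires}
\label{sec:wires}

\subsection{Sparse families and frames}

A finite family of points of $\mathbb{Z}^2$ is \emph{sparse} if, for every integer $r\geq1$, each square of $6r\times6r$ lattice points contains at most $r$ members of the family. In particular the points are distinct.

\begin{lemma}\label{lemma:paths}
Let $Z$ be a sparse family in the half-plane $\{(t,z):t\leq R\}$. There are vertex-disjoint paths with steps $(1,1)$ and $(1,2)$, one from each point of $Z$, that end on the line $t=R$.
\end{lemma}
\begin{proof}
Let $Y$ be a set of vertices that meets every path from $Z$ to the line. By Menger's theorem it is enough to show that $|Y|\geq|Z|$.

Fix $o\in Z$. Let $E_k$ be the set of points reached from $o$ in $k$ steps by paths avoiding $Y$, and let $r\geq1$ be minimal with $E_{r-1}=\emptyset$. A nonempty subset of a column has more out-neighbours than elements. So, for $1\leq k<r$, at least $|E_{k-1}|+1-|E_k|$ out-neighbours of $E_{k-1}$ lie in $Y$. The point $o$ accounts for $1-|E_0|$ more elements of $Y$. Summing, we find at least $r$ points of $Y$ in the square $o+[0,2r)^2$.

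Go through these squares by decreasing size, and keep each one that is disjoint from those already kept. Let $2r_1,2r_2,\dots$ be the sides of the kept squares. The concentric squares of sides $6r_j$ cover $Z$. Hence $|Z|\leq\sum_jr_j\leq|Y|$.
\end{proof}

A \emph{comb} is a subtree $F_x$ isomorphic to the binary tree $(((\bullet\,\bullet)\,\bullet)\,\bullet)$, which has seven nodes and four leaves. For each $j\in[4]$, exactly one of its nodes has as leaves the first $j$ leaves of the comb. Distinct combs of a tree are disjoint.

Suppose that $20R$ combs of $F$ and $60R$ leaves of $G$ are marked. For a node $x$ of either tree, let $\lambda(x)$ and $\rho(x)$ be the numbers of marked objects lying entirely to its left and entirely to its right. An \emph{$(R,S)$-frame} is such a marking, together with pairs $(u_i,v_i)\in F\times G$ for $i\in[S]$, such that:
\begin{itemize}[itemsep=0pt,topsep=2pt]
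\item $\lambda(u_i)$ and $\rho(u_i)$ lie in $[1,R]$;
\item $\lambda(v_i)$ and $\rho(v_i)$ are even and lie in $[4R,6R]$;
\item both families $(\lambda(u_i),\lambda(v_i)/2)_{i}$ and $(\rho(u_i),\rho(v_i)/2)_{i}$ are sparse.
\end{itemize}
A node may occur in many pairs. The marked objects that are neither left nor right of $u_i$ lie strictly below it, and the same holds for $v_i$. Sparseness implies $S\leq R$.

\subsection{Frames encode triangles}

\begin{proposition}\label{prop:encode}
Assume that $(F,G)$ has an $(R,S)$-frame, and let the entries in~\eqref{eq:triangle} lie in $[0,W]$, with $W\geq1$. Set $\Lambda=4W|F|+1$. There are weights $w\geq0$ such that
$$\Sim_w(F,G)=140R\Lambda+4W+\max_{i,k,l}\,(a_{ik}+a'_{kl}+a''_{li}).$$
Each weight is $O(R\Lambda)$, and is either a constant or a constant plus one entry.
\end{proposition}
\begin{proof}
We first build a directed graph, the \emph{network}, on the points $(t,z)$ of $[0,20R]\times[0,60R]$. We call $t$ the time and $z$ the height. All edges are steps $(1,e)$ with $e\in[4]$. A path is \emph{complete} if it goes from time $0$ to time $20R$. Let
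$$o_i=(\lambda(u_i),\lambda(v_i)),\qquad o'_i=(20R-\rho(u_i),\,60R-\rho(v_i)).$$

\smallskip
\noindent{\bf (i) Left and right wires.}
Lemma~\ref{lemma:paths} gives disjoint paths with steps $(1,2)$ and $(1,4)$ from the points $o_i$ to time $R$. They stay at even heights. Applied after a half-turn, the lemma also gives such paths from time $1$ to the points $o_i$. Translate these last paths by $(-1,-1)$, so that they start at time $0$ and stay at odd positive heights. Then join each of them to its point $o_i$ by a step $(1,1)$.

We obtain $S$ disjoint \emph{left wires} from time $0$ to time $R$. The $i$-th one passes through $o_i$ and ends at an even height in $[4R,10R]$. Symmetrically, there are disjoint \emph{right wires} from time $19R$ to time $20R$. The $j$-th one passes through $o'_j$ and starts at an even height in $[50R,56R]$.

\smallskip
\noindent{\bf (ii) The middle of the network.}
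Call $z-2t$ the \emph{track} of $(t,z)$. A \emph{slow wire} runs along an even track from time $R$ to time $19R$, with steps $(1,2)$. We use three groups of slow wires:
\begin{itemize}[itemsep=0pt,topsep=2pt]
\item input wire $i\in[S]$ continues left wire $i$, so its track lies in $[2R,8R]$;
\item relay wire $l\in[R]$ has track $8R+2l$;
\item output wire $j\in[S]$ leads to right wire $j$, so its track lies in $[12R,18R]$.
\end{itemize}
For $k\in[2R]$, \emph{fast wire} $k$ is on track $2\sigma+1$ at time $R+k+\sigma$, for $0\leq\sigma<9R$. Its steps are $(1,4)$. Fast wires are parallel and use odd tracks, so the slow and fast wires are all vertex-disjoint.

A step $(1,3)$ raises the track by one. It can lead from the slow wire of track $\xi$ to fast wire $k$, or from that fast wire to that slow wire. In both cases it ends at time $R+k+\xi/2$. We add the following edges of this kind, for all $i,j\in[S]$ and $k,l\in[R]$, with the values shown:
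$$
\text{input }i\xrightarrow{\,a_{ik}\,}\text{fast }k\xrightarrow{\,a'_{kl}\,}\text{relay }l\xrightarrow{\,a''_{lj}\,}\text{fast }R+j\xrightarrow{\ 0\ }\text{output }j.
$$
All other edges have value $0$. On each relay wire and each fast wire, every arrival takes place no later than every departure. Complete paths are therefore in bijection with quadruples $(i,k,l,j)$. The path of such a quadruple has value $a_{ik}+a'_{kl}+a''_{lj}$. Among the points $o_1,\dots,o_S,o'_1,\dots,o'_S$, it contains only $o_i$ and $o'_j$.

\smallskip
\noindent{\bf (iii) The weights.}
Number from left to right the marked combs of $F$, their $80R$ leaves, and the marked leaves of $G$. An edge from $(t,z)$ to $(t+1,z+e)$ gives rise to $e$ \emph{active} pairs of nodes. The first is its \emph{leading} pair. It consists of the node of comb $t+1$ that covers the first $5-e$ leaves, and of the marked leaf $z+1$ of $G$. The other pairs match the last $e-1$ leaves of that comb, in order, with the marked leaves $z+2,\dots,z+e$. A leading pair determines its edge.

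Suppose that an active pair consists of a node covering the leaves $p+1,\dots,p'$ and of the leaf $z+1$. We represent it by the arrow $(p,z)\to(p',z+1)$. Define
$$\varphi(0,z)=0,\qquad\varphi(p,z)=p+z\ \text{ for }0<p<80R,\qquad\varphi(80R,z)=140R.$$
The weight of an active pair is $\Lambda$ times the increase of $\varphi$ along its arrow. If the pair is leading, we add the value of its edge. We also set $w(u_i,v_i)=4W$. All other weights are $0$, and we disregard the corresponding pairs.

\smallskip
\noindent{\bf (iv) Optimal mappings.}
The active pairs of a mapping involve distinct leaves of $G$, so they are ordered from left to right in both trees. Each arrow thus ends, in both coordinates, no later than the next one starts. Now $\varphi$ increases strictly between distinct comparable points, unless both lie in the first column or both lie in the last one. So the increases of $\varphi$ along the arrows sum to at most $140R$. Equality holds exactly when the arrows form an unbroken chain from $p=0$ to $p=80R$. In such a chain, each leading pair forces the arrows that follow it in the same comb. These chains therefore correspond to the complete paths of the network.

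Edge values and the weights $w(u_i,v_i)$ contribute at most $4W|F|<\Lambda$ to any mapping. Hence the active pairs of an optimal mapping come from a complete path.

The pair $(u_i,v_i)$ can be added to these active pairs if and only if each of them lies to its left in both trees, below it in both trees, or to its right in both trees. This means that the path passes through $o_i$ and $o'_i$. So the path $(i,k,l,j)$ gains $4W$ if $i=j$, and nothing otherwise. Since the value of a path lies in $[0,3W]$, an optimal mapping has $i=j$, and the formula follows.
\end{proof}

\subsection{Counting gates}

The next proof is the classical argument for monotone circuits, see~\cite{Schnorr,JS}. We include it because our circuits have constants, and the entries only range over a bounded set.

\begin{proposition}\label{prop:gates}
If $(F,G)$ has an $(R,S)$-frame, then $\Trop(F,G)\geq SR^2$.
\end{proposition}
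\begin{proof}
By Proposition~\ref{prop:encode} with $W=1$, a circuit for $\Sim_w(F,G)$ computes~\eqref{eq:triangle}, up to an additive constant, for all entries in $[0,1]$. Evaluate the circuit with all entries equal to $1/2$. At each max gate with unequal arguments, discard the smaller argument. Then subtract from every input and every gate its value at this point.

The resulting circuit has no constant other than $0$. It computes~\eqref{eq:triangle} for all real entries close to $0$, hence for all real entries by homogeneity.

Each gate $g$ computes the maximum of a set $P(g)$ of linear forms with nonnegative integer coefficients. These sets are obtained by taking unions at max gates and sumsets at addition gates. At the output, $P$ has the same convex hull as the set of \emph{triangles} $a_{ik}+a'_{kl}+a''_{li}$. Triangles are $0/1$ vectors, so they are the vertices of this hull and its only integer points. Thus $P$ is exactly the set of triangles.

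Unfold the derivation of a triangle into a tree. Exactly three of its leaves are variables, so at some addition gate $g$ it adds a single variable $x$ to a single variable $y$. If we replace $x$ by any other form produced by the same argument of $g$, we still get an element of $P$. But two variables of a triangle determine the third. So this argument produces only $x$, and likewise the other one produces only $y$. Hence $g$ determines the triangle, and there are at least $SR^2$ gates.
\end{proof}

\section{Random trees}
\label{sec:random}

Theorem~\ref{thm:random} follows from Proposition~\ref{prop:gates} together with Propositions~\ref{prop:frame} and~\ref{prop:upper} below.

We use the following standard facts. Read independent fair parentheses until the first unmatched closing one. The letters before it encode a \emph{Boltzmann forest}, which equals a given forest $A$ with probability $\frac12 4^{-|A|}$. For independent Boltzmann forests $A_j$, the sum $\tau_k=\sum_{j=1}^k(2|A_j|+1)$ is the hitting time of $-k$ by a simple random walk $(X_t)$. For $k,t\geq1$,
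\begin{align}\label{eq:walk}
\PP(\tau_k=t)=\frac kt\,\PP(X_t=k),\qquad \PP(\tau_k>t)\leq\frac{Ck}{\sqrt t},\qquad \PP(\tau_1>t)\geq\frac{c}{\sqrt t}.
\end{align}
The number of trees with $n$ edges is $\Cat_n=\Theta(4^nn^{-3/2})$.

\subsection{Lower bound}

\begin{proposition}\label{prop:frame}
For each $\epsilon>0$ there is $c>0$ such that, for large $n$ and with probability at least $1-\epsilon$, the pair $(F,G)$ has an $(R,S)$-frame with $R\geq cn$ and $S\geq cn/\log\log n$.
\end{proposition}

\begin{lemma}\label{lemma:combs}
Let $Y_1,Y_2,\dots$ be the numbers of combs in independent Boltzmann forests. For $k,s\geq1$,
$$\PP(Y_1+\dots+Y_k\leq s)\leq\exp\big(-c\min(k,k^2/s)\big).$$
\end{lemma}
\begin{proof}
A comb is encoded by a fixed word of length $14$. For $C$ large enough, a word of $Cx$ fair letters contains at least $x$ copies of it, except with probability $e^{-\Omega(x)}$. The last bound in~\eqref{eq:walk} then gives $\PP(Y_1\geq x)\geq c/\sqrt x$ for large $x$, and so for all $x\geq1$. It follows that $\EE e^{-\theta Y_1}\leq e^{-c\sqrt\theta}$ for $0<\theta\leq1$. The probability in the statement is thus at most $\exp(\theta s-ck\sqrt\theta)$, and we take $\sqrt\theta=\min(1,ck/(2s))$.
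\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:frame}]
Fix a small $\delta>0$, and set $H=\lfloor\delta\sqrt n\rfloor$, $h=\lfloor\delta^2\sqrt n\rfloor$ and $R=\lfloor\delta^3n\rfloor$.

\smallskip
\noindent{\bf (i) Reduction to independent letters.}
Without the parentheses of the root, $F$ is a uniform Dyck word of length $2n$. Let $m=\lfloor n/2\rfloor$, and let $N_a$ count the nonnegative walks of $n-m$ steps from $0$ to $a$. Fix the $2m$ central letters, and let $e$ be their total increment. By Cauchy--Schwarz, they can be completed in at most $\sum_aN_aN_{a+e}\leq\sum_aN_a^2=\Cat_{n-m}$ ways. Their probability is therefore at most $C4^{-m}$.

Our construction only depends on the central letters. Up to a constant factor in the probability of failure, we may thus assume that they are independent and fair. Around its middle, the word then reads
$$\cdots(\,A_2\,(\,A_1\,(\,A_0\ B_0\,)\,B_1\,)\,B_2\,)\cdots$$
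with independent Boltzmann forests $A_j,B_j$. Let $x_j$ be the node that opens just before $A_j$ and closes just after $B_j$. Define $y_j$ in $G$ in the same way.

\smallskip
\noindent{\bf (ii) The marking.}
Call the ranges of indices $[0,H)$, $[H,H+h)$ and $[H+h,2H+h)$ inner, middle and outer. By~\eqref{eq:walk} and Lemma~\ref{lemma:combs}, the following holds on both sides of both trees with probability $1-O(\sqrt\delta)$. The forests of all three ranges fit in the central letters. The middle range contains fewer than $R$ combs. The inner and outer ranges each contain at least $30R$ combs.

In $F$, mark all combs of the middle range and one outer comb on each side. Then mark inner combs until $20R$ are marked. In $G$, select all combs of the middle range, $2R$ outer combs on each side, and inner combs up to a total of $30R$. Mark two leaves in each selected comb. For all middle indices $i,j$, the pair $(x_i,y_j)$ satisfies the first two conditions of a frame.

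\smallskip
\noindent{\bf (iii) Crowded nodes are rare.}
Let $K=\lceil C_0\log\log n\rceil$, with $C_0$ a large constant. Call a middle node $x_j$ \emph{crowded} if, for some power of two $s\geq1$, more than $\sqrt{Ks}$ middle indices $j'$ satisfy $|\lambda(x_{j'})-\lambda(x_j)|\leq s$, or if the same holds for $\rho$. In $G$ use $\lambda/2$ and $\rho/2$.

This can only happen for $s\leq n$. It forces $\lceil\sqrt{Ks}/4\rceil$ consecutive forests next to index $j$, in one of the two directions, to contain at most $s$ combs. By Lemma~\ref{lemma:combs}, a given node is crowded with probability at most
$$
4\sum_{s=2^i\leq n}\exp\big(-c\min(\sqrt{Ks},K)\big)=O\big(e^{-c\sqrt K}+e^{-cK}\log n\big)=o(1).
$$
With probability $1-o(1)$, each tree therefore has at least $h/2$ middle nodes that are not crowded.

\smallskip
\noindent{\bf (iv) Thinning.}
Fix two such trees, and consider the pairs $(x_i,y_j)$ in which neither node is crowded. There are at least $h^2/4$ of them. Each has a left point $(\lambda(x_i),\lambda(y_j)/2)$ and a right point $(\rho(x_i),\rho(y_j)/2)$. Choose each pair independently with probability $\eta=1/(400K)$. Discard a chosen pair if, for some power of two $r\geq1$, at least $r$ other chosen pairs have their left point within sup-distance $16r$ of its own. Do the same for right points.

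For given $r$ and a given side, at most $16Kr$ pairs are within that distance. A chosen pair is thus discarded with probability at most
$$2\sum_{r\geq1}\frac{(16Kr\eta)^r}{r!}\leq2\sum_{r\geq1}8^{-r}<\frac12.$$
Hence some outcome leaves $S\geq\eta h^2/8$ pairs.

Their left points form a sparse family. Indeed, suppose that a square of side $6r'$ contains more than $r'$ of them, and let $r$ be the power of two with $r\leq r'<2r$. Each of these points has at least $r$ others within distance $12r$, so its pair would have been discarded. The same holds for right points, and we have the required frame.
\end{proof}

\subsection{Upper bound}

\begin{proposition}\label{prop:upper}
There is a pure dynamic program for $\Sim_w(F,G)$ whose expected running time is $O(n^3/\log\log n)$.
\end{proposition}

The direct evaluation of~\eqref{eq:rec} explores the alignment graph once from each source. When many sources lie in a small rectangle, it is cheaper to explore from the boundary of that rectangle. We show that most of the work comes from sources that lie in such a rectangle.

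From now on $K=\lfloor\kappa\log\log n\rfloor$, with $\kappa$ a small constant. Let $D$ be the power of two in $[n^{0.1},2n^{0.1})$. The \emph{level} of a node is its distance to the root. A \emph{segment} is a downward path of $D$ nodes whose top node has level divisible by $D$. A segment with top $u$ and bottom $u'$ is \emph{thin} if
$$|F_{u'}|\geq n^{0.9}\qquad\text{and}\qquad|F_u|-|F_{u'}|\leq n^{0.8}.$$
Thin segments are disjoint. Indeed, two distinct segments that meet have the same top and disjoint subtrees at their bottoms, so they cannot both be thin.

A \emph{dyadic path} is obtained from a thin segment by repeated halving. The \emph{width} of a downward path $u_1,\dots,u_p$ is $u_p^--u_1^-$. A \emph{block} is a product $I\times J$ of dyadic paths of $F$ and $G$, with the same number $p\geq2$ of nodes and with widths at most $p^2/K$. Two blocks are nested or disjoint, so the maximal blocks are disjoint.

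\begin{lemma}\label{lemma:block}
Let $I\times J$ be a block with top nodes $u_1,v_1$. Suppose that $s$ is known on $(F_{u_1}\times G_{v_1})\setminus(I\times J)$. Then $s$ can be computed on $I\times J$ with $O\big(K^{-1}\sum_{(u,v)\in I\times J}|F_u||G_v|\big)$ operations $\max$ and $+$.
\end{lemma}
\begin{proof}
Let $u_p,v_p$ be the bottom nodes. All sources of the block lie in the rectangle
$$Q=[u_1^-+1,u_p^-+1]\times[v_1^-+1,v_p^-+1].$$
Let $Z$ be the set of vertices of $Q$ with first coordinate $u_p^-+1$ or second coordinate $v_p^-+1$. Then $|Z|=O(p^2/K)$. A path starting in $Z$ uses no jump of $I\times J$. So we can compute the distances from $Z$ to all targets of the block with $O(|Z||F_{u_1}||G_{v_1}|)$ operations. This is within the stated bound, since $|F_{u_1}|\leq2|F_u|$ and $|G_{v_1}|\leq2|G_v|$ on the block.

Now treat the pairs $(u,v)$ of the block from the bottom up. A path from the source to the target that avoids $Z$ must leave $Q$ by a jump $(x,y)$ with $x^-\leq u_p^-$ and $y^-\leq v_p^-$. If $x\notin I$ then $x^+\leq u_p^-$, and likewise for $y$. So $x\in I$ or $y\in J$, and the rest of the path stays in one of the strips
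$$[u_p^+,u^+]\times[v^-,v^+],\qquad[u^-,u^+]\times[v_p^+,v^+].$$
We compute distances from the source in the subgraph induced by $Q$ and these two strips. This accounts for the paths that avoid $Z$. Combined with the distances from $Z$, it accounts for all other paths as well. The cost for $(u,v)$ is
$$O\big(D^4+n^{0.8}(|F_u|+|G_v|)\big)=O\big(n^{-0.1}|F_u||G_v|\big).\qedhere$$
\end{proof}

Call $|F_u|$ the \emph{mass} of $u$. The \emph{left forests} of a segment $u_1,\dots,u_D$ are $A_1,\dots,A_{D-1}$, where $A_i$ consists of the subtrees at the children of $u_i$ to the left of $u_{i+1}$. Thus $u_{i+1}^--u_i^-=2|A_i|+1$. For a sequence $\mathbf{A}$ of $D-1$ forests with $|\mathbf{A}|$ nodes in total, let $\pi(\mathbf{A})=2^{1-D}4^{-|\mathbf{A}|}$. This is its probability for independent Boltzmann forests.

\begin{lemma}\label{lemma:mass}
The nodes outside thin segments have expected total mass $O(n^{1.45})$. For each $i\in[D]$ and each $\mathbf{A}$, the $i$-th nodes of the thin segments with left forests $\mathbf{A}$ have expected total mass at most $Cn^{3/2}\pi(\mathbf{A})/D$.
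\end{lemma}
\begin{proof}
Total mass counts pairs $(u,x)$ with $x\in F_u$. The path from the root to $x$ splits into segments and fewer than $D$ remaining nodes. Only $O(n^{0.2})$ of these segments violate the second condition of thinness. They and the remaining nodes contribute $O(n^{1.2}D)=O(n^{1.3})$ pairs.

In every other pair with $u$ outside thin segments, we have $|F_u|\leq2n^{0.9}$. For $j\leq n/2$, the expected number of nodes of mass $j+1$ is at most $(n+1)\Cat_j\Cat_{n-j}/\Cat_n=O(n(j+1)^{-3/2})$. Multiplying by $j+1$ and summing up to $2n^{0.9}$ proves the first claim.

For the second claim, the mass of the $i$-th node is at most twice the mass of the bottom node. We therefore count triples formed by a tree, a segment with left forests $\mathbf{A}$, and a node $x$ in the subtree of its bottom node.

A tree with a distinguished node at level $\ell$ is a sequence of $2\ell+1$ forests with $n-\ell$ nodes in total. We need $\ell+1\geq D$, and the segment can be placed in at most $(\ell+1)/D$ ways. There remain $k=2\ell+2-D\geq\ell+1$ free forests. They can be chosen in $2^L\PP(\tau_k=L)$ ways, where $L=2n+2-D-2|\mathbf{A}|$ does not depend on $\ell$. There is no triple if $L\leq0$. Otherwise, by~\eqref{eq:walk}, the number of triples is at most
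$$
\frac{2^L}{D}\sum_k\frac{k^2}{L}\,\PP(X_L=k)\leq\frac{2^L}{D}=\frac{2\cdot4^n\,\pi(\mathbf{A})}{D}.
$$
Dividing by $\Cat_n$ gives the claim.
\end{proof}

\begin{lemma}\label{lemma:cover}
Give two thin segments independent Boltzmann left forests. If $\kappa$ is small enough, a pair of nodes in prescribed positions lies in no block with probability $o(1/K)$, uniformly in the positions.
\end{lemma}
\begin{proof}
By the central limit theorem, there is $c_0>0$ such that $\PP(\tau_q\leq q^2/8)\geq c_0$ for large $q$. Take $q=\lceil p/K\rceil$, and bound $\tau_p$ by a sum of $K$ independent copies of $\tau_q$. When $p/K$ is large this gives
\begin{align}\label{eq:dense}
\PP\Big(\tau_p\leq\frac{p^2}{2K}\Big)\geq c_0^K.
\end{align}

Let $g=\lceil\sqrt{\log n}\rceil$ and $N=\lfloor(\log_2D)/g\rfloor$, and put $p_j=2^{jg}$ for $0\leq j\leq N$. In one of the segments, let $\omega_j$ be the width of the dyadic path of $p_j$ nodes that contains the prescribed position. The increments $\omega_j-\omega_{j-1}$ are independent, and are distributed as $\tau_{p_j-p_{j-1}}$. By~\eqref{eq:dense}, the $j$-th increment is at most $p_j^2/(2K)$ in both segments with probability at least $c_0^{2K}$. By~\eqref{eq:walk},
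$$\PP\big(\omega_{j-1}>p_j^2/(2K)\big)\leq C\sqrt K\,2^{-g}.$$
So the pair lies in no block with probability at most
$$(1-c_0^{2K})^N+CN\sqrt K\,2^{-g}.$$
Here $N=\Theta(\sqrt{\log n})$. For small $\kappa$ we have $c_0^{2K}\geq(\log n)^{-1/4}$, and the bound is $o(1/K)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
We use Lemma~\ref{lemma:block} on the maximal blocks, and evaluate~\eqref{eq:rec} directly for all other pairs.

The order is as follows. Partition each tree into its thin segments and the remaining single nodes, and sort these parts by decreasing level of their top node. Treat the pairs of parts lexicographically. If one of the two parts is a single node, go through the other from the bottom up. A product of two thin segments is treated recursively. Unless it is a block or a single pair, halve both paths and treat the four products in the order (lower, lower), (lower, upper), (upper, lower), (upper, upper). When a block or a single pair with top nodes $u,v$ is reached, all other pairs of $F_u\times G_v$ have been treated. The order depends only on the shapes, and can be found in time $O(n^2)$.

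By Lemma~\ref{lemma:mass}, each tree has expected total mass $O(n^{3/2})$. Since the trees are independent, the blocks cost $O(n^3/K)$ in expectation. The pairs with a node outside thin segments cost $O(n^{2.95})$. For any other pair, lying in a block depends only on the two positions and the two sequences of left forests. By Lemmas~\ref{lemma:mass} and~\ref{lemma:cover}, those that lie in no block cost $o(n^3/K)$ in expectation.
\end{proof}

\section{Remaining proofs}
\label{sec:remaining}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
The upper bound follows from~\eqref{eq:ZS} and from the $O(n^3)$ algorithm of~\cite{DMRW}. For the lower bound we may assume that $R:=\lfloor n/142\rfloor\geq12$. Let
$$p=\min\big(d_1-5,\lfloor R/12\rfloor\big),\qquad q=\min\big(d_2-5,\lfloor R/(12p)\rfloor\big).$$
Then $12pq\leq R$ and $pq=\Theta(\min(d_1d_2,n))$.

To build $F$, attach $20R$ marked combs to a root. Insert nested nodes $x_1,\dots,x_p$ with $\lambda(x_j)=\rho(x_j)=6j$. To build $G$, attach $60R$ marked leaves to a root. Insert nested nodes $y_1,\dots,y_q$ with $\lambda(y_k)=\rho(y_k)=4R+24pk$. Both trees have at most $n$ nodes, and their depths are $p+5$ and $q+2$.

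We claim that the $pq$ pairs $(x_j,y_k)$ form a frame. The first two conditions follow from $12pq\leq R$. Both families of points are equal to $(6j,\,2R+12pk)_{j,k}$. A square of side $6r$ contains at most $\min(r,p)\lceil r/(2p)\rceil$ of them. This number is at most $r$ if $r\leq2p$, and at most $r/2+p\leq r$ otherwise. Proposition~\ref{prop:gates} now gives $\Trop(F,G)\geq pqR^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(b)]
Apply Proposition~\ref{prop:encode} to the frame just constructed, with $d_1=d_2=d$ and $S=pq$. The left and right wires are found by four maximum flow computations, with unit capacities, in graphs with $O(n^2)$ edges. Such flows can be computed in time $n^{2+o(1)}$ by~\cite{flow}. The rest of the construction takes time $O(n^2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fast}]
In the proof of Theorem~\ref{thm:general}(a) we now have $m=n^{\Omega(1)}$, so all finite matrix entries are integers of size $m^{O(1)}$. A $(\max,+)$ product of such matrices is an instance of APSP on a graph with three layers. By~\cite{AV} we may take $\gamma=2.9995$, and $1+1/1.0005<1.9996$.
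\end{proof}

\begin{thebibliography}{DMRW09}
\small

\bibitem[AV26]{AV} J.~Alman and V.~Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.

\bibitem[BC$^+$23]{flow} J.~van den Brand, L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst Gutenberg, S.~Sachdeva and A.~Sidford. A deterministic almost-linear time algorithm for minimum-cost flow. In \emph{FOCS}, 2023.

\bibitem[BGMW20]{BGMW} K.~Bringmann, P.~Gawrychowski, S.~Mozes and O.~Weimann. Tree edit distance cannot be computed in strongly subcubic time (unless APSP can). \emph{ACM Trans. Algorithms}, 16(4), 2020.

\bibitem[CGMW22]{CGMW} P.~Charalampopoulos, P.~Gawrychowski, S.~Mozes and O.~Weimann. On the hardness of computing the edit distance of shallow trees. In \emph{SPIRE}, 2022.

\bibitem[DMRW09]{DMRW} E.~D. Demaine, S.~Mozes, B.~Rossman and O.~Weimann. An optimal decomposition algorithm for tree edit distance. \emph{ACM Trans. Algorithms}, 6(1), 2009.

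\bibitem[DT03]{DT} S.~Dulucq and L.~Tichit. RNA secondary structure comparison: exact analysis of the Zhang--Shasha tree edit algorithm. \emph{Theoret. Comput. Sci.}, 306, 2003.

\bibitem[HDD10]{HDD} C.~Herrbach, A.~Denise and S.~Dulucq. Average complexity of the Jiang--Wang--Zhang pairwise tree alignment algorithm and of a RNA secondary structure alignment algorithm. \emph{Theoret. Comput. Sci.}, 411, 2010.

\bibitem[Jac89]{Jac} G.~Jacobson. Space-efficient static trees and graphs. In \emph{FOCS}, 1989.

\bibitem[JS82]{JS} M.~Jerrum and M.~Snir. Some exact complexity results for straight-line computations over semirings. \emph{J. ACM}, 29(3), 1982.

\bibitem[Juk15]{Jukna} S.~Jukna. Lower bounds for tropical circuits and dynamic programs. \emph{Theory Comput. Syst.}, 57, 2015.

\bibitem[NP$^+$25]{NPS} J.~Nogler, A.~Polak, B.~Saha, V.~Vassilevska Williams, Y.~Xu and C.~Ye. Faster weighted and unweighted tree edit distance and APSP equivalence. In \emph{STOC}, 2025. arXiv:2411.06502.

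\bibitem[Sch76]{Schnorr} C.~P. Schnorr. A lower bound on the number of additions in monotone computations. \emph{Theoret. Comput. Sci.}, 2, 1976.

\bibitem[Tai79]{Tai} K.-C. Tai. The tree-to-tree correction problem. \emph{J. ACM}, 26(3), 1979.

\bibitem[TW66]{TW} S.~J. Taylor and J.~G. Wendel. The exact Hausdorff measure of the zero set of a stable process. \emph{Z. Wahrsch. Verw. Gebiete}, 6, 1966.

\bibitem[VW18]{VW} V.~Vassilevska Williams and R.~R. Williams. Subcubic equivalences between path, matrix, and triangle problems. \emph{J. ACM}, 65(5), 2018.

\bibitem[ZS89]{ZS} K.~Zhang and D.~Shasha. Simple fast algorithms for the editing distance between trees and related problems. \emph{SIAM J. Comput.}, 18(6), 1989.

\end{thebibliography}

\end{document}
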